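\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hr}{\hookrightarrow}
\newcommand{\hc}{\stackrel{c}{\hookrightarrow}}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\inj}{\widehat\otimes_{\varepsilon}}

\numberwithin{equation}{section}

\begin{document}

\title[A classification of spaces of compact operators in ZFC]{A classification in ZFC of the spaces of compact operators between $C([1,\alpha],l_p)$ spaces, $1\le p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the spaces $\K(C([1,\lambda],l_p),C([1,\xi],l_q))$ up to isomorphism, with no set-theoretic hypothesis and with all four parameters free. This answers a question of Alspach and Galego.

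Let $1\le p,q,r,s<\infty$ and let $\lambda,\mu,\xi,\eta$ be nonzero ordinals. We prove that $\K(C([1,\lambda],l_p),C([1,\xi],l_q))$ and $\K(C([1,\mu],l_r),C([1,\eta],l_s))$ are isomorphic exactly when both of the following hold.
\begin{enumerate}
\item[(i)] Either $\lambda$ and $\mu$ are infinite, $|\lambda|=|\mu|$ and $(r,s)=(p,q)$, or $\lambda$ and $\mu$ are finite and $(r,s)$ is $(p,q)$ or $(q',p')$.
\item[(ii)] Either $C([1,\xi])$ and $C([1,\eta])$ are isomorphic, or they are isomorphic to $C([1,\kappa m])$ and $C([1,\kappa n])$, where $\kappa$ is $1$ or an uncountable regular cardinal and $1\le m,n\le\omega$. The value $\omega$ is allowed only if $\lambda$ is finite and $p\le q$.
\end{enumerate}
The main step removes the Mazur property from Galego's classification of the spaces $C([1,\xi],X)$, $\xi\ge\omega_1$. That classification holds for every Banach space $X\neq\{0\}$ without a copy of $c_0(\omega_1)$.
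\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are real, and unexplained terminology is that of \cite{AK} and \cite{LT}. Cardinals are identified with initial ordinals. We write $|\alpha|$ and $\cf\alpha$ for the cardinality and the cofinality of an ordinal $\alpha$. Products and powers of ordinals are taken in ordinal arithmetic.

Given a Banach space $X$ and an ordinal $\alpha\ge1$, let $C(\alpha,X)$ be the space of continuous functions from the compact interval $[1,\alpha]$ to $X$, with the supremum norm. For a limit ordinal $\alpha$, the functions vanishing at $\alpha$ form the subspace $C_0(\alpha,X)$. The $c_0$-sum and the $l_p$-sum of copies of $X$ indexed by a set or cardinal $\Gamma$ are $c_0(\Gamma,X)$ and $l_p(\Gamma,X)$. We omit $X$ when $X=\mathbb R$ and $\Gamma$ when $\Gamma=\N$. The exponent conjugate to $p$ is $p'$, and $\K(X,Y)$ is the space of compact operators from $X$ to $Y$. The symbols $X\sim Y$, $X\hr Y$ and $X\hc Y$ mean that $X$ is isomorphic to $Y$, to a subspace of $Y$, and to a complemented subspace of $Y$.

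Our subject is the family of spaces
\begin{equation}\label{family}
\K(C(\lambda,l_p),C(\xi,l_q)),\qquad 1\le p,q<\infty .
\end{equation}
For fixed $p>q$ they were studied by Galego in \cite{G3} and \cite{G4}; for infinite $\lambda$ the classification in \cite{G4} is a consistency result. For fixed $1<p\le q<\infty$, after partial results in \cite{G5}, Alspach and Galego \cite{AG2} classified them when $|\lambda|$ is smaller than the first real-valued measurable cardinal. They asked whether their classification holds in ZFC \cite[Problem 5.4]{AG2}. The case $p=\lambda=1$ is \cite[Problem 1.1]{AG1}, and it was solved in that paper for countable $\xi$.

We answer the question of \cite{AG2} affirmatively and prove more. Theorem \ref{main} decides, in ZFC, when any two members of the family \eqref{family} are isomorphic. The two members may have different exponents, and the endpoints $p=1$ and $q=1$ are included.

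The restriction on $\lambda$ in \cite{AG2} comes from the classification of the spaces $C(\xi,X)$ in \cite{G21}, restated in \cite[Theorem 2.1]{AG2}. It assumes that $c_0(\omega_1)\not\hr X$ and that $X$ has the Mazur property, that is, that the weak$^*$ sequentially continuous elements of $X^{**}$ belong to $X$. The Mazur property is also assumed in Candido's recent extension to finite powers of ordinal intervals \cite{Ca}. This property fails for $l_\infty$, and it fails for $l_1(\Gamma)$ once $|\Gamma|$ reaches a real-valued measurable cardinal \cite{E}. So we have to do without it.

In Section \ref{sder} we associate with each Banach space $E$ and each uncountable regular cardinal $\kappa$ an isomorphic invariant $\mathcal D_\kappa(E)$, and we show that
$$c_0(\kappa)\not\hr X\ \Longrightarrow\ \mathcal D_\kappa(C(\xi,X))\sim c_0(\{t\le\xi:\cf t=\kappa\},X).$$
The idea of using a canonical subspace of $E^{**}/E$ is due to Semadeni \cite{Se}. It was developed by Kislyakov \cite{Kis} and Galego \cite{G21}; see \cite{Ca} for a general framework and for a variant due to Korpalski. In those works the subspace is defined by testing on small subsets of $E^*$. Ours is generated by the operators from $C_0(\kappa)$ to $E$, and this makes the Mazur property unnecessary.

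In Section \ref{scopies} we combine this invariant with an argument of Bessaga and Pe\l czy\'nski to classify the spaces $C(\xi,X)$ (Theorem \ref{general}). For example, if neither $X$ nor $Y$ contains a copy of $c_0(\kappa)$, then
$$C(\kappa,X)\sim C(\kappa,Y)\ \Longleftrightarrow\ X\sim Y .$$
We also obtain in ZFC the classification of the spaces $C(\mathbf 2^{\mathfrak m}\times[1,\xi])$ for each fixed infinite cardinal $\mathfrak m$. In \cite{G21} this required $\mathfrak m$ to be smaller than the first sequential cardinal.

Section \ref{scomp} treats complemented subspaces of $\K(c_0(\Gamma,l_p),l_q)$. They are used in Section \ref{smain} to recover $\lambda$, $p$ and $q$ and to prove the main theorem.

\section{Preliminaries}

We begin with the scalar classification, due to Bessaga and Pe\l czy\'nski \cite{BP}, Gul'ko and Os'kin \cite{GO} and Kislyakov \cite{Kis}. If $\kappa=|\xi|$ is uncountable and regular, write $\xi=\kappa\xi'+\delta$ with $\delta<\kappa$, and put $m(\xi)=|\xi'|$.

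\begin{theorem}\label{scalar}
Let $\omega\le\xi\le\eta$ be ordinals of the same cardinality $\kappa$.
\begin{enumerate}
\item If $\kappa=\omega$, or $\kappa$ is singular, or $\xi\ge\kappa^2$, then $C(\xi)\sim C(\eta)$ if and only if $\eta<\xi^\omega$.
\item If $\kappa$ is uncountable and regular and $\xi<\kappa^\omega$, then $C(\xi)\sim C(\kappa\, m(\xi))$.
\end{enumerate}
\end{theorem}

Since $C(\xi,X)$ is the injective tensor product $C(\xi)\inj X$, the relation $C(\xi)\sim C(\eta)$ implies $C(\xi,X)\sim C(\eta,X)$. For a limit ordinal $\alpha$ and $\beta\ge1$ we also have the decompositions from \cite{BP}
\begin{equation}\label{dec}
C(\alpha,X)\sim C_0(\alpha,X),\qquad C(\alpha\beta,X)\sim C(\beta,X)\oplus c_0(|\beta|,C_0(\alpha,X)).
\end{equation}
The second comes from restriction to $\{\alpha\iota:1\le\iota\le\beta\}$. In particular, for an infinite cardinal $\kappa$ and a cardinal $1\le m\le\kappa$,
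\begin{equation}\label{km}
C(\kappa m,X)\sim c_0(m,C(\kappa,X))\sim C(\kappa,c_0(m,X)).
\end{equation}

We shall use the following classical facts. The first is due to Rosenthal \cite[Theorem 3.4 and the remark after it]{R1}. For the others see \cite{AK} and \cite{LT}.
\begin{enumerate}
\item[(F1)] If $\Gamma$ is infinite and $T:c_0(\Gamma)\to X$ satisfies $\inf_\gamma\|Te_\gamma\|>0$, then $T$ is an isomorphism on $c_0(\Gamma')$ for some $\Gamma'\subset\Gamma$ with $|\Gamma'|=|\Gamma|$. Hence, if $\theta$ is an uncountable regular cardinal and $c_0(\theta)\not\hr X$, then $|\{\gamma:Te_\gamma\ne0\}|<\theta$ for every operator $T:c_0(\Gamma)\to X$.
\item[(F2)] None of the spaces $c_0$ and $l_t$, $1\le t<\infty$, embeds in another one. On each of them, the identity factors through every noncompact operator. All operators into $l_q$ from $c_0$, or from $l_t$ with $1\le q<t<\infty$, are compact (Pitt).
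\item[(F3)] A copy of $c_0$ in a separable space is complemented (Sobczyk). A copy of $c_0$ in a dual space is never complemented.
\item[(F4)] Every operator from $c_0(\Gamma)$ or from $l_t$, $1<t\le\infty$, into $l_1(\Lambda)$ is weakly compact, and hence compact by Schur's theorem.
\end{enumerate}
We also use repeatedly that an operator $S$ into $c_0$ or $l_t$, $t<\infty$, is noncompact if $\inf_j|e_j^*(Sz_j)|>0$ for some bounded sequence $(z_j)$. In any direct sum, $\pi_F$ denotes the projection onto the coordinates in $F$.

\begin{lemma}\label{tails}
Let $Z$ be $c_0(\Lambda)$ or $l_t$ with $1<t\le\infty$. Every operator $T:Z\to l_1(\Gamma,V)$ is the norm limit of the net $(\pi_FT)$, where $F$ runs through the finite subsets of $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise there are $\epsilon>0$, disjoint finite sets $F_j$, unit vectors $z_j$ and norm one functionals $\psi_j$ with $\psi_j(\pi_{F_j}Tz_j)>\epsilon$. Then $z\mapsto(\psi_j(\pi_{F_j}Tz))_j$ is a noncompact operator from $Z$ to $l_1$, contrary to (F4).
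\end{proof}

Let $\Delta$ be $c_0$ or $l_t$, $1\le t<\infty$. Call a sequence $(D_j)$ of contractive projections on $X$ \emph{$\Delta$-diagonal} if it has the following two properties. First, for each $x\in X$ the sequence $(\|D_jx\|)_j$ lies in $\Delta$ and has norm at most $\|x\|$. Second, $\|\sum_jx_j\|\le\|(\|x_j\|)_j\|_\Delta$ for all finitely nonzero sequences with $x_j\in D_jX$.

\begin{lemma}\label{diag}
Let $T:Z\to X$ and $R:X\to Z$ be operators.
\begin{enumerate}
\item[(a)] If $Z$ has no complemented copy of $\Delta$ and $(D_j)$ is $\Delta$-diagonal, then $\|D_jTRD_j\|\to0$.
\item[(b)] If $C$ is a projection on $X$ and $I_Z-RCT$ is not invertible, then $\|CTRC\|\ge(\|R\|\|T\|)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then after passing to a subsequence there are $\epsilon>0$, unit vectors $x_j\in D_jX$ and norm one functionals $\psi_j$ with $\psi_j(D_jTRx_j)>\epsilon$. Define contractions $A:\Delta\to X$ and $B:X\to\Delta$ by $Ae_j=x_j$ and $Bx=(\psi_j(D_jx))_j$. Then $BTRA$ is noncompact and factors through $Z$. So $\Delta\hc Z$ by (F2), a contradiction.

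In (b), the spectral radius of $RCT$ is at least $1$. Therefore
$$1\le\|(RCT)^2\|=\|R(CTRC)T\|.\qedhere$$
\end{proof}

\section{An invariant of $C(\xi,X)$ spaces, $c_0(\kappa)\not\hr X$}\label{sder}

In this section $\kappa$ is an uncountable regular cardinal. The next lemma is our substitute for the Mazur property.

\begin{lemma}\label{vanish}
Suppose that $\cf\alpha\ge\kappa$ and $c_0(\kappa)\not\hr Z$. For every Banach space $V$ and every operator $R:C_0(\alpha,V)\to Z$ there is $\gamma<\alpha$ such that $Rf=0$ whenever $f$ vanishes on $[1,\gamma]$.
\end{lemma}

\begin{proof}
As $\cf\alpha>\omega$, each $f\in C_0(\alpha,V)$ has support bounded below $\alpha$. Suppose that the lemma fails. Using $\cf\alpha\ge\kappa$, choose recursively norm one functions $f_i$, $i<\kappa$, such that $Rf_i\ne0$ and $f_i$ vanishes on an initial interval containing the supports of its predecessors. These functions are disjointly supported, so they are equivalent to the unit vector basis of $c_0(\kappa)$. This contradicts (F1).
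\end{proof}

For $1\le\alpha<\kappa$ let $u_\alpha=1_{[1,\alpha]}\in C_0(\kappa)$. Since $C_0(\kappa)^*=l_1([1,\kappa))$, the net $(u_\alpha)$ is weakly Cauchy. So for each operator $T:C_0(\kappa)\to E$ the limit
$$\widehat T=\text{weak}^*\text{-}\lim_{\alpha<\kappa}Tu_\alpha$$
exists in $E^{**}$. Let $\mathcal N_\kappa(E)$ be the set of all these limits. It is a linear subspace of $E^{**}$, and it contains $E$, as the operators $f\mapsto f(1)e$ show. Define
$$\mathcal D_\kappa(E)=\text{the closure of }\mathcal N_\kappa(E)/E\text{ in }E^{**}/E .$$
For any operator $U:E\to F$ we have $U^{**}\widehat T=\widehat{UT}$. Consequently
\begin{equation}\label{inv}
E\sim F\ \Longrightarrow\ \mathcal D_\kappa(E)\sim\mathcal D_\kappa(F).
\end{equation}

\begin{theorem}\label{der}
Suppose that $c_0(\kappa)\not\hr X$. Let $\xi\ge1$ and $\Lambda=\{t\le\xi:\cf t=\kappa\}$. Then
$$\mathcal D_\kappa(C(\xi,X))\sim c_0(\Lambda,X).$$
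\end{theorem}

\begin{proof}
Put $E=C(\xi,X)$. Since $E^*=l_1([1,\xi],X^*)$, the bounded functions from $[1,\xi]$ to $X$ sit isometrically in $E^{**}$. For bounded nets of such functions, pointwise convergence implies weak$^*$ convergence. Regard the elements of $c_0(\Lambda,X)$ as functions vanishing off $\Lambda$, and let $c_{00}(\Lambda,X)$ consist of those with finite support. We shall prove that
\begin{equation}\label{sandwich}
c_{00}(\Lambda,X)\subset\mathcal N_\kappa(E)\subset E+c_0(\Lambda,X).
\end{equation}
This suffices. Indeed, let $J\in c_0(\Lambda,X)$ and $h\in E$. Each $t\in\Lambda$ is a limit of successor ordinals, at which $J$ vanishes. So $\|h(t)\|\le\|J-h\|$, and hence $\|J\|\le2\|J-h\|$. Thus the quotient map $E^{**}\to E^{**}/E$ is an isomorphism on $c_0(\Lambda,X)$, and by \eqref{sandwich} the image of this space is $\mathcal D_\kappa(E)$.

For the first inclusion, fix $t\in\Lambda$ and $x\in X$. Take a strictly increasing continuous sequence $(t_\alpha)_{1\le\alpha<\kappa}$ of nonzero ordinals with supremum $t$. Define $\rho(s)=\min\{\alpha:s\le t_\alpha\}$ for $s<t$ and $\rho(s)=\kappa$ for $s\ge t$. Then $\rho:[1,\xi]\to[1,\kappa]$ is continuous, and $Tf=(f\circ\rho)x$ defines an operator $T:C_0(\kappa)\to E$. We have $Tu_\alpha=1_{[1,t_\alpha]}x$, so $\widehat T=1_{[1,t)}x$. Since $1_{[1,t]}x\in E$, it follows that $1_{\{t\}}x\in\mathcal N_\kappa(E)$.

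For the second inclusion, let $T:C_0(\kappa)\to E$ be any operator. Apply Lemma \ref{vanish} to $f\mapsto(Tf)(t)$. It shows that, for each $t$, the net $((Tu_\alpha)(t))_\alpha$ is eventually constant. Call its final value $g(t)$, so that $\widehat T=g$. By the regularity of $\kappa$,
\begin{equation}\label{small}
\text{on each set of cardinality less than $\kappa$, $g$ agrees with some $Tu_\alpha$.}
\end{equation}
Increasing sequences in $[1,\xi]$ converge and each $Tu_\alpha$ is continuous. Hence \eqref{small} gives
\begin{equation}\label{osc}
\|g(s_k)-g(t_k)\|\to0\quad\text{whenever } s_1<t_1<s_2<t_2<\cdots.
\end{equation}
By \eqref{osc} and the Cauchy criterion, $g$ has a left limit $g(t-)$ at each limit ordinal $t\le\xi$. Put $J(t)=g(t)-g(t-)$ at such points and $J(t)=0$ elsewhere.

If $\|J(t_k)\|>\epsilon>0$ for some $t_1<t_2<\cdots$, we can interlace points $s_k$ with $\|g(s_k)-g(t_k)\|>\epsilon$, contrary to \eqref{osc}. So $J\in c_0([1,\xi],X)$. In particular all left limits of $J$ are zero, and therefore $g-J\in E$.

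It remains to see that $J(t)=0$ at each limit ordinal $t\notin\Lambda$. If $\cf t<\kappa$, apply \eqref{small} to the union of $\{t\}$ and a cofinal subset of $[1,t)$ of cardinality $\cf t$. If $\cf t>\kappa$, then each $Tu_\alpha$ is constant on some interval $[s_\alpha,t]$ with $s_\alpha<t$, because it is continuous and $\cf t$ is uncountable. Moreover $s=\sup_{\alpha<\kappa}s_\alpha<t$. So $g$ is constant on $[s,t]$, and again $J(t)=0$.
\end{proof}

\section{Copies of $C(\alpha)$ in $C(\xi,X)$ spaces}\label{scopies}

We need to treat subspaces and complemented subspaces together. For Banach spaces $Z$, $E$ and $W$, write $Z\preceq_WE$ if there are operators $T:Z\to E$ and $R:E\to W$ such that $RT$ is an isomorphic embedding. This relation persists when $Z$ is replaced by a subspace, or $E$ by a space in which it is complemented.

The proof of the next lemma adapts the argument by which Bessaga and Pe\l czy\'nski \cite{BP} distinguished $C(\alpha)$ from $C(\alpha^\omega)$. In it, $C_0(L,X)$ is the space of continuous functions from $L$ to $X$ which vanish at infinity.

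\begin{lemma}\label{bp}
Let $\beta$ be a limit ordinal and let $L$ be a Hausdorff space which is a union of compact open sets. If $C(\beta^\omega)\preceq_WC_0(L,X)$, then $C(\beta)\preceq_WC(H,X)$ for some compact open set $H\subset L$.
\end{lemma}

\begin{proof}
Take $T$ and $R$ as in the definition, with $\|RTy\|\ge\|y\|$ for all $y$. Let $P_H$ be multiplication by $1_H$. Suppose that the conclusion fails. Then no operator $RP_HT$ is bounded below on a subspace isomorphic to $C(\beta)$.

Consider an interval $A=(\sigma,\sigma+\beta^k]$ of length $\beta^k$, where $k\ge1$. Call the intervals $(\sigma+\beta^{k-1}\iota,\sigma+\beta^{k-1}(\iota+1)]$, $\iota<\beta$, its pieces. Their union is dense in $A$. The continuous functions which vanish off $A$ and are constant on each piece form a space $Y_A$ isometric to $C(\beta)$.

Fix $N$, and put $A_0=(0,\beta^N]$ and $H_0=\emptyset$. For $j=1,\dots,N$ do the following. Choose a norm one function $y_j\in Y_{A_{j-1}}$ with $\|RP_{H_{j-1}}Ty_j\|<2^{-j}$. After a change of sign, $y_j\ge1/2$ on some piece $A_j$ of $A_{j-1}$. Then choose a compact open set $H_j\supset H_{j-1}$ with $\|R(I-P_{H_j})Ty_j\|<2^{-j}$.

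The functions $(P_{H_j}-P_{H_{j-1}})Ty_j$ are disjointly supported, and $\sum_jy_j\ge N/2$ on $A_N$. Hence
$$\frac N2\le\Big\|RT\sum_{j=1}^Ny_j\Big\|\le2+\Big\|R\sum_{j=1}^N(P_{H_j}-P_{H_{j-1}})Ty_j\Big\|\le2+\|R\|\|T\|.$$
This is false for large $N$.
\end{proof}

Put $\alpha_\gamma=\omega^{\omega^\gamma}$. Then $\alpha_{\gamma+1}=\alpha_\gamma^\omega$. Every ordinal $\xi^\omega$ with $\xi$ infinite is of the form $\alpha_\gamma$, and so is every uncountable cardinal.

\begin{proposition}\label{ind}
Fix $X$ and $W$. If the statement
\begin{equation}\label{Sg}
C(\alpha_\gamma)\not\preceq_WC(\xi,X)\quad\text{for all }\xi<\alpha_\gamma
\end{equation}
holds for $\gamma=\gamma_0$, then it holds for all $\gamma\ge\gamma_0$.
\end{proposition}

\begin{proof}
We use induction. If $\gamma>\gamma_0$ is a limit ordinal and $\xi<\alpha_\gamma$, then $\xi<\alpha_\delta$ for some $\delta\in[\gamma_0,\gamma)$. Since $C(\alpha_\delta)\hr C(\alpha_\gamma)$, the statement passes to $\gamma$.

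Now assume \eqref{Sg} and put $\beta=\alpha_\gamma$. Suppose that $C(\beta^\omega)\preceq_WC(\xi,X)$ for some $\xi<\beta^\omega$. Enlarging $\xi$, we may take $\xi=\beta^n$ with $1\le n<\omega$. By \eqref{dec} and induction on $n$, there is a discrete set $\Gamma$ such that
$$C(\beta^n,X)\sim c_0(\Gamma,C_0(\beta,X))=C_0(\Gamma\times[1,\beta),X).$$
Each compact subset of $\Gamma\times[1,\beta)$ lies in a set $F\times[1,\zeta]$ with $F$ finite and $\zeta<\beta$. Lemma \ref{bp} therefore gives $C(\beta)\preceq_WC(\zeta k,X)$ for some $\zeta<\beta$ and $k<\omega$. Since $\zeta k<\beta$, this contradicts \eqref{Sg}.
\end{proof}

We can now classify the spaces $C(\xi,X)$. When $\theta=\omega_1$, $X=Y$ and $X$ has the Mazur property, the resulting classification is that of \cite{G21}.

\begin{theorem}\label{general}
Let $\theta$ be an uncountable regular cardinal, and let $X$ and $Y$ be nonzero Banach spaces without copies of $c_0(\theta)$. Let $1\le\xi\le\eta$, where $\eta\ge\theta$, and put $\kappa=|\eta|$.
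\begin{enumerate}
\item If $C(\eta)\hr C(\xi,X)$, in particular if $C(\xi,X)\sim C(\eta,Y)$, then $|\xi|=\kappa$ and $\eta<\xi^\omega$.
\item If $\kappa$ is singular or $\eta\ge\kappa^\omega$, then $C(\xi,X)\sim C(\eta,Y)$ implies $C(\xi)\sim C(\eta)$.
\item If $\kappa$ is regular and $\kappa\le\xi\le\eta<\kappa^\omega$, then
$$C(\xi,X)\sim C(\eta,Y)\ \Longleftrightarrow\ c_0(m(\xi),X)\sim c_0(m(\eta),Y).$$
When these conditions hold, $m(\xi)$ and $m(\eta)$ are equal or are both smaller than $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with a counting remark. Suppose that $\mathfrak n$ operators from a space $E$ into $X$ separate the points of $E$, and that $c_0(\mathfrak m)\hr E$ for a cardinal $\mathfrak m\ge\theta$. By (F1), $\mathfrak m$ is a union of $\mathfrak n$ sets of cardinality less than $\theta$. Since $\theta$ is regular, $\mathfrak n\ge\theta$, and hence $\mathfrak m\le\mathfrak n$.

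(1) We have $c_0(\kappa)\hr C(\eta)$. The remark, applied to point evaluations, gives $|\xi|=\kappa$. It also shows that $C(\theta)\not\hr C(\zeta,X)$ for all $\zeta<\theta$. Apply Proposition \ref{ind} with $W=C(\xi,X)$ and $\alpha_{\gamma_0}=\theta$. We get $C(\xi^\omega)\not\hr C(\xi,X)$, and so $\eta<\xi^\omega$.

(2) By (1), $|\xi|=\kappa$ and $\eta<\xi^\omega$. If $\eta\ge\kappa^\omega$, this forces $\xi\ge\kappa^2$. In both cases Theorem \ref{scalar}(1) applies.

(3) Write $\xi=\kappa\xi'+\delta$ with $\delta<\kappa$. The ordinals $t\le\xi$ of cofinality $\kappa$ are the products $\kappa\iota$, where $1\le\iota\le\xi'$ and $\iota$ is a successor or has cofinality $\kappa$. There are $m(\xi)$ of them, and likewise for $\eta$. So the implication from left to right follows from \eqref{inv} and Theorem \ref{der}. The converse follows from Theorem \ref{scalar}(2) and \eqref{km}.

Finally, $m(\xi)\le m(\eta)$, and the isomorphism gives $c_0(m(\eta))\hr c_0(m(\xi),X)$. If $m(\eta)\ge\theta$, the counting remark yields $m(\eta)\le m(\xi)$.
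\end{proof}

Taking $\theta=\omega_1$ and $X=Y$, and using Theorem \ref{scalar}(2) and \eqref{km}, we obtain the following.

\begin{corollary}\label{omega1}
Let $X\ne\{0\}$ contain no copy of $c_0(\omega_1)$. Let $\xi$ and $\eta$ be nonzero ordinals, not both countable. Then $C(\xi,X)\sim C(\eta,X)$ if and only if either $C(\xi)\sim C(\eta)$, or there are an uncountable regular cardinal $\kappa$ and $1\le m,n\le\omega$ such that
$$C(\xi)\sim C(\kappa m),\qquad C(\eta)\sim C(\kappa n),\qquad c_0(m,X)\sim c_0(n,X).$$
\end{corollary}

\begin{remark}
If a compact space $K$ satisfies the countable chain condition, then $c_0(\omega_1)\not\hr C(K)$ by \cite{R2}. So Corollary \ref{omega1} applies to the spaces $C(K\times[1,\xi])$. For the Cantor cube $K=\mathbf 2^{\mathfrak m}$, with $\mathfrak m$ any infinite cardinal, we have $C(K)\sim c_0(C(K))$, and the condition $c_0(m,X)\sim c_0(n,X)$ is automatic.
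\end{remark}

\begin{remark}
The hypothesis $\eta\ge\theta$ in Theorem \ref{general} cannot be dropped. For infinite $\eta<\theta$, the space $X=C([1,\eta]^{\N})$ has density $|\eta|$, so $c_0(\theta)\not\hr X$. But $C(\eta,X)$ is isometric to $X=C(1,X)$.
\end{remark}

For countable ordinals we use the structure of spaces of compact operators. The case $E=l_1$ of the next result is contained in \cite{AG1}.

\begin{proposition}\label{countable}
Let $E$ be any Banach space, $1\le q<\infty$ and $X=\K(E,l_q)$. If $\xi,\eta<\omega_1$ and $C(\eta)\hc C(\xi,X)$, then $\eta<\max\{\xi,\omega\}^\omega$.
\end{proposition}

\begin{proof}
Put $W=C(\eta)$. This space is separable and $C(\eta)\preceq_WC(\xi,X)$. For $\zeta<\omega^\omega$ we have $C(\zeta,X)\hc c_0(X)$. So by Proposition \ref{ind}, with $\gamma_0=1$, it is enough to prove that $C(\omega^\omega)\not\preceq_Wc_0(X)$. Suppose instead that $T:C(\omega^\omega)\to c_0(X)$ and $R:c_0(X)\to W$ satisfy $\|RTy\|\ge\|y\|$ for all $y$.

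Let $\pi_n$ be the $n$th basis projection of $l_q$. Define projections on $c_0(X)$ by $P_0=0$ and
$$P_n(x_1,x_2,\dots)=(\pi_nx_1,\dots,\pi_nx_n,0,0,\dots).$$
They converge strongly to the identity. The range of $P_n$ is isomorphic to the dual space $(E^*)^{n^2}$.

If $(B_k)$ is a sequence of disjoint clopen intervals, then $\|RP_nT1_{B_k}\|\to0$ as $k\to\infty$, for each $n$. Otherwise, by (F1), $RP_nT$ would be an isomorphism on a copy of $c_0$. The image of that copy would be complemented in $W$, so the identity of $c_0$ would factor through the range of $P_n$. This contradicts (F3).

Fix $N$ and put $A_0=(0,\omega^N]$ and $n_0=0$. By the preceding paragraph we can choose successively intervals $A_0\supset A_1\supset\dots\supset A_N$, with $A_j$ of the form $(\sigma_j,\sigma_j+\omega^{N-j}]$, and integers $0<n_1<\dots<n_N$ such that, for $1\le j\le N$,
$$\|RP_nT1_{A_j}\|<N^{-2}\ \ (n\le n_{j-1}),\qquad \|R(I-P_n)T1_{A_j}\|<N^{-2}\ \ (n\ge n_j).$$
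Then $R(P_{n_i}-P_{n_{i-1}})T1_{A_j}$ is within $2N^{-2}$ of $RT1_{A_j}$ if $i=j$, and within $2N^{-2}$ of $0$ if $i\ne j$. Put
$$y=\sum_{j=1}^N(-1)^j1_{A_j},\qquad M=\sum_{i=1}^N(-1)^i(P_{n_i}-P_{n_{i-1}}).$$
Clearly $\|y\|\le1$. Also $\|M\|\le1$, because $M$ composes each coordinate with a diagonal contraction of $l_q$. Therefore
$$N\le\Big\|RT\sum_{j=1}^N1_{A_j}\Big\|\le\|RMTy\|+2\le\|R\|\|T\|+2,$$
which is false for large $N$.
\end{proof}

\section{On the complemented subspaces of $\K(c_0(\Gamma,l_p),l_q)$ spaces, $1\le p,q<\infty$}\label{scomp}

For a nonempty set $\Gamma$ and $1\le p,q<\infty$ put
$$X_{\Gamma,p,q}=\K(c_0(\Gamma,l_p),l_q)=l_1(\Gamma,l_{p'})\inj l_q .$$
This space is isomorphic to its square. It contains complemented copies of $l_1(\Gamma,l_{p'})$ and $l_q$. If $\Gamma$ is finite, it is isomorphic to $\K(l_p,l_q)$.

We first work in a setting which covers both $X_{\Gamma,p,q}$ and $\K(l_p,l_q)$. Let $V$ be a Banach space and $1\le u\le\infty$. Let $E=l_u(\Gamma,V)$ if $u<\infty$ and $E=c_0(\Gamma,V)$ if $u=\infty$. For $F\subset\Gamma$ and $G\subset\N$ define commuting contractive projections on $\K(E,l_q)$ by
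$$P_Fx=x\pi_F,\qquad Q_Gx=\pi_Gx .$$
For finite $F$ and $G$, their ranges are isomorphic to $\K(V,l_q)^{|F|}$ and $(E^*)^{|G|}$. Along the finite sets, $Q_G\to I$ strongly. If $u>1$, then also $P_F\to I$ strongly, because $E^*=l_{u'}(\Gamma,V^*)$ with $u'<\infty$. Put
$$\Delta(u,q)=\begin{cases}c_0&\text{if }u\le q,\\ l_d,\text{ where }1/d=1/q-1/u,&\text{if }u>q.\end{cases}$$
In particular $\Delta(\infty,q)=l_q$.

Let $(F_j)$ and $(G_j)$ be sequences of pairwise disjoint sets and let $D_j=P_{F_j}Q_{G_j}$. Then
\begin{equation}\label{blocks}
(D_j)\text{ is }\Delta(u,q)\text{-diagonal}.
\end{equation}
This is the usual diagonal argument; compare \cite[Proposition 1.c.8]{LT} and \cite[Lemma 3.1]{AG2}. Indeed, if $x_j=D_jx_j$ for $j\le N$, H\"older's inequality gives
$$\Big\|\sum_{j\le N}x_j\Big\|=\sup_{\|(a_j)\|_u\le1}\Big(\sum_{j\le N}|a_j|^q\|x_j\|^q\Big)^{1/q}=\big\|(\|x_j\|)_{j\le N}\big\|_{\Delta(u,q)}.$$
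For any $x$, the operator $\sum_{j\le N}D_jx$ is the average over all signs $\epsilon_j$ of the operators $(\sum_{j\le N}\epsilon_j\pi_{G_j})x(\sum_{j\le N}\epsilon_j\pi_{F_j})$. So its norm is at most $\|x\|$. Finally, $\|D_jx\|\to0$ because $x$ is compact.

\begin{lemma}\label{corner}
Suppose that $u>1$ and that $Z$ has no complemented copy of $\Delta(u,q)$.
\begin{enumerate}
\item[(a)] For all operators $T:Z\to\K(E,l_q)$ and $R:\K(E,l_q)\to Z$ there are finite sets $F$ and $G$ such that $I_Z-R(I-P_F)(I-Q_G)T$ is invertible.
\item[(b)] If $Z\hc U\oplus\K(E,l_q)$ for a Banach space $U$, then for some $n<\omega$
$$Z\hc U\oplus(E^*)^n\oplus\K(V,l_q)^n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. By Lemma \ref{diag}(b), $\|CTRC\|\ge(\|R\|\|T\|)^{-1}$ for each projection $C=(I-P_F)(I-Q_G)$ with $F$ and $G$ finite. Such a $C$ is the strong limit of the contractions $P_{F'}Q_{G'}$, where $F'\subset\Gamma\setminus F$ and $G'\subset\N\setminus G$ are finite. So we can choose recursively disjoint finite sets $F_j$ and disjoint finite sets $G_j$ such that $D_j=P_{F_j}Q_{G_j}$ satisfies
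$$\|D_jTRD_j\|>(2\|R\|\|T\|)^{-1}.$$
This contradicts \eqref{blocks} and Lemma \ref{diag}(a).

For (b), write $I_Z=S+RT$, where $S$ factors through $U$ and $T$, $R$ are as in (a). The invertible operator given by (a) equals
$$S+RQ_GT+RP_F(I-Q_G)T,$$
and so it factors through a direct sum of the required form.
\end{proof}

We claim no novelty for part (a) of the next corollary. The copies of $l_t$ in these tensor products were studied in \cite{Sa}; see also \cite{AF}.

\begin{corollary}\label{lt}
Let $Z$ be $c_0$ or $l_t$, $1\le t<\infty$.
\begin{enumerate}
\item[(a)] For $p>1$, $Z\hc\K(l_p,l_q)$ if and only if $Z$ is $l_{p'}$, $l_q$ or $\Delta(p,q)$. Also, $Z\hc\K(c_0,l_q)$ if and only if $Z$ is $l_1$ or $l_q$.
\item[(b)] If $p\ge1$, $1<t<\infty$ and $l_t\hc X_{\Gamma,p,q}$, then $l_t\hc\K(l_p,l_q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (F2), if $Z$ is complemented in a finite direct sum, then it is complemented in one of the summands. So necessity in (a) follows from Lemma \ref{corner}(b) with $V=\mathbb R$. For sufficiency, take a row, a column and the diagonal.

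In (b) we may assume $t\ne q$. Lemma \ref{corner}(b) with $u=\infty$ shows that $l_t$ is complemented in $\K(l_p,l_q)$ or in $l_1(\Gamma,l_{p'})$. In the second case Lemma \ref{tails} gives $l_t\hc(l_{p'})^n$ for some $n$, and $(l_{p'})^n\hc\K(l_p,l_q)$.
\end{proof}

Lemma \ref{corner} does not cover $u=1$. For $\K(l_1,l_q)$, which is isometric to $C(\beta\N,l_q)$, we use instead a disjointification of measures. A similar device appears in \cite[Section 2]{AG1}.

\begin{lemma}\label{pone}
The space $\K(l_1,l_q)$ has no complemented copy of $l_1(l_\infty)$, and no complemented copy of $l_t$ with $q<t<\infty$.
\end{lemma}

\begin{proof}
Let $Z$ be one of these spaces. Suppose that $T:Z\to C(\beta\N,l_q)$ has a left inverse $R$. If $Z=l_t$, let $z_{ij}=e_j$ and $z_{ij}^*=e_j^*$. If $Z=l_1(l_\infty)$, let $z_{ij}$ be the $j$th unit vector of the $i$th summand, and let $z^*_{ij}$ be the corresponding coordinate functional. In both cases, for all $j_1<j_2<\cdots$,
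\begin{equation}\label{sublinear}
\max_{\epsilon_i=\pm1}\Big\|\sum_{i\le N}\epsilon_iz^*_{ij_i}\Big\|=o(N).
\end{equation}
Put $f_{ij}=Tz_{ij}$ and $\psi_{ij}=R^*z_{ij}^*$, and let $M$ bound all their norms. Then $\psi_{ij}(f_{ij})=1$. For fixed $i$, the sequence $(z_{ij})_j$ is equivalent to the unit vector basis of $l_t$ or $c_0$. So Pitt's theorem gives $\|f_{ij}(w)\|\to0$ as $j\to\infty$, for each $w\in\beta\N$.

Identify each functional $\psi$ on $C(\beta\N,l_q)$ with a regular $l_{q'}$-valued measure whose variation satisfies $|\psi|(\beta\N)=\|\psi\|$ \cite[p.~182]{DU}. Let
$$O_{ij}=\{w:\|f_{ij}(w)\|>1/(2M)\},\qquad\delta=1/(4M).$$
From $1\le\int\|f_{ij}\|\,d|\psi_{ij}|\le\frac12+M|\psi_{ij}|(O_{ij})$ we get $|\psi_{ij}|(O_{ij})\ge2\delta$. For each $i$, $1_{O_{ij}}\to0$ pointwise as $j\to\infty$. So we can choose $j_1<j_2<\cdots$ such that $|\psi_{kj_k}|(O_{ij_i})<2^{-i}\delta$ whenever $k<i$. The Borel sets
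$$A_k=O_{kj_k}\setminus\bigcup_{i>k}O_{ij_i}$$
are disjoint, and $|\psi_{kj_k}|(A_k)\ge\delta$.

The map $\psi\mapsto|\psi|(A_k)$ is a seminorm. Hence, for $k\le N$, the average over all signs of $|\sum_{i\le N}\epsilon_i\psi_{ij_i}|(A_k)$ is at least $\delta$. Summing over $k$, we see that the average of $\|\sum_{i\le N}\epsilon_i\psi_{ij_i}\|$ is at least $\delta N$. This contradicts \eqref{sublinear}.
\end{proof}

\begin{theorem}\label{l1sum}
Let $1\le p,q,r<\infty$, where either $p=r=1$ or $p,r>1$. If $\Lambda$ is infinite and $l_1(\Lambda,l_{r'})\hc X_{\Gamma,p,q}$, then $r=p$ and $|\Lambda|\le|\Gamma|$.
\end{theorem}

\begin{proof}
We first show that $r=p$ and that $\Gamma$ is infinite. For $p=r=1$ this follows from Lemma \ref{pone}. So let $p,r>1$.

We use the following observation. Let $T_1:l_1(l_{r'})\to X$ have a left inverse. Let $(S_n)$ be contractive projections on $X$ such that $S_nS_i=S_n$ for $n\le i$ and no range $S_nX$ contains a copy of $l_{r'}$. Choose a unit vector $z_i$ in the $i$th summand with $\|S_iT_1z_i\|<2^{-i}$. The vectors $z_i$ span a complemented isometric copy of $l_1$. Putting $Te_i=T_1z_i$, we obtain operators $T:l_1\to X$ and $R:X\to l_1$ such that
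\begin{equation}\label{obs}
RT=I\quad\text{and}\quad S_nT\text{ is compact for every }n.
\end{equation}

\emph{Case $q=1$.} Since $\Delta(p,1)=l_{p'}$, Corollary \ref{lt} applied to $l_{r'}$ gives $r=p$. Suppose that $\Gamma$ is finite. Apply the observation to $X=\K(l_p,l_1)$, with $u=p$, $V=\mathbb R$ and $S_n=P_{\{1,\dots,n\}}$. This is allowed because $S_nX\sim l_1$. By Lemma \ref{corner}(a), the operator
$$RP_FT+RQ_G(I-P_F)T$$
is invertible on $l_1$ for some finite $F$ and $G$. The first term is compact by \eqref{obs}. The second factors through $(l_{p'})^{|G|}$, so it is compact by (F4). This is a contradiction.

\emph{Case $q>1$.} By Corollary \ref{lt}(a), $\K(l_p,l_q)$ has no complemented copy of $l_1$. So $\Gamma$ is infinite. Suppose that $r\ne p$. By Lemma \ref{tails} and (F2), $l_{r'}\not\hr l_1(\Gamma,l_{p'})$. So the observation applies to $X=X_{\Gamma,p,q}$, with $u=\infty$, $V=l_p$ and $S_n=Q_{\{1,\dots,n\}}$. By Lemma \ref{corner}(a), the operator
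$$RQ_GT+RP_F(I-Q_G)T$$
is invertible on $l_1$ for some finite $F$ and $G$. The first term is compact by \eqref{obs}. The second factors through a finite power of $\K(l_p,l_q)$, so it is compact by (F2). This is again a contradiction.

It remains to compare cardinalities. The space $X_{\Gamma,p,q}$ is the closed span of the ranges of the projections $P_{\{\gamma\}}Q_{\{n\}}$. There are $|\Gamma|$ of these ranges, and each is isometric to $l_{p'}$. By (F4), the range of any operator from $X_{\Gamma,p,q}$ to $l_1(\Lambda)$ has density at most $|\Gamma|$. One such operator is onto, so $|\Lambda|\le|\Gamma|$.
\end{proof}

In the next theorem, sufficiency is from \cite{AG1}, and necessity for $1<p\le q$ is from \cite{AG2}. The proof in \cite{AG2} shows that $c_0(l_1)\not\hr X_{\Gamma,p,q}$, which is false for $p=1$. The argument below covers all exponents.

\begin{theorem}\label{c0sum}
$X_{\Gamma,p,q}\sim c_0(X_{\Gamma,p,q})$ if and only if $\Gamma$ is finite and $p\le q$.
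\end{theorem}

\begin{proof}
Write $X=X_{\Gamma,p,q}$. First let $\Gamma$ be finite, so that $X\sim\K(l_p,l_q)$. If $p>q$, then $X$ has no complemented copy of $c_0$ by Corollary \ref{lt}(a). If $p\le q$, apply \eqref{blocks} with $u=p$, $V=\mathbb R$ and infinite sets $F_j$, $G_j$. It gives $X\sim c_0(X)\oplus U$ for some $U$. Hence
$$X\sim c_0(X)\oplus c_0(X)\oplus U\sim c_0(X)\oplus X\sim c_0(X).$$

Now let $\Gamma$ be infinite, and take $u=\infty$ and $V=l_p$. Suppose that $T:c_0(X)\to X$ is an isomorphism with inverse $R$. Let $T_k$ be the restriction of $T$ to the $k$th summand and let $R_k$ be the $k$th coordinate of $R$. Then $R_kT_k=I_X$.

Fix finite sets $F$ and $G$. By Theorem \ref{l1sum}, $l_1(\Gamma,l_{p'})$ is not isomorphic to a complemented subspace of $\K(l_p,l_q)$, and so neither is $X$. Thus $R_kP_FT_k$ is not invertible, and
$$\|R_k(I-P_F)T_k\|\ge1\quad\text{for all }k.$$
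On the other hand, $RQ_G(I-P_F)T$ factors through a dual space, and the coordinate projections of $c_0(X)$ are $c_0$-diagonal. By (F3) and Lemma \ref{diag}(a), $\|R_kQ_G(I-P_F)T_k\|\to0$. It follows that
$$\|(I-P_F)(I-Q_G)T_k\|>(2\|R\|)^{-1}\quad\text{for all large }k.$$

We can therefore choose recursively integers $k_1<k_2<\cdots$, unit vectors $x_j$, norm one functionals $\psi_j$, disjoint finite sets $F_j$ and disjoint finite sets $G_j$ such that
$$\psi_j(P_{F_j}Q_{G_j}T_{k_j}x_j)>(2\|R\|)^{-1}.$$
The formula $Ae_j=T_{k_j}x_j$ defines an operator $A:c_0\to X$. By \eqref{blocks}, the formula $Bx=(\psi_j(P_{F_j}Q_{G_j}x))_j$ defines an operator $B:X\to l_q$. Then $BA:c_0\to l_q$ is not compact, contrary to Pitt's theorem.
\end{proof}

\begin{proposition}\label{noc0}
The space $X_{\Gamma,p,q}$ contains no copy of $c_0(\omega_1)$. It contains a copy of $l_\infty$ only if $p=1$.
\end{proposition}

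\begin{proof}
Let $T:c_0(\omega_1)\to X_{\Gamma,p,q}$ be an operator. Regard $Q_{\{n\}}T$ as an operator into $l_1(\Gamma,l_{p'})$. By Lemma \ref{tails}, it takes its values in $l_1(\Gamma_n,l_{p'})$ for a countable set $\Gamma_n$. So countably many functionals separate the points of the range of $T$. Every functional on $c_0(\omega_1)$ has countable support, and hence $Te_\gamma=0$ for some $\gamma$.

Let $p>1$. Each copy of $c_0$ in $X_{\Gamma,p,q}$ lies in the range of $P_F$ for some countable $F$, and this range is separable. By Sobczyk's theorem the copy is complemented in $X_{\Gamma,p,q}$. Since $c_0$ is not complemented in $l_\infty$, we get $l_\infty\not\hr X_{\Gamma,p,q}$.
\end{proof}

\section{A classification of $\K(C(\lambda,l_p),C(\xi,l_q))$ spaces, $1\le p,q<\infty$}\label{smain}

Let $\Gamma=[1,\lambda]$. The dual of $C(\lambda,l_p)$ is $l_1(\Gamma,l_{p'})$, and $C(\xi,l_q)$ has the approximation property. So, as in \cite{AG2}, it follows from \cite[Proposition 5.3]{DF} that
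\begin{equation}\label{rep}
\K(C(\lambda,l_p),C(\xi,l_q))\sim l_1(\Gamma,l_{p'})\inj C(\xi)\inj l_q\sim C(\xi,X_{\Gamma,p,q}).
\end{equation}
To recover $X_{\Gamma,p,q}$ from this space we need a complemented version of \cite[Theorem 2.3]{G2}. It has to apply to spaces which contain $c_0$, such as $l_\infty$.

\begin{lemma}\label{descent}
Suppose that $Z$ has no complemented copy of $c_0$ and that $c_0(\omega_1)\not\hr Z$. If $Z\hc C(\xi,Y)$, then $Z\hc Y^n$ for some $n<\omega$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the least nonzero ordinal with $Z\hc C(\alpha,Y)$, and suppose that $\alpha$ is infinite. Since $[1,\beta+1]$ is homeomorphic to $[1,\beta]$ for infinite $\beta$, the ordinal $\alpha$ is a limit. By \eqref{dec} there is an operator $T:Z\to C_0(\alpha,Y)$ with a left inverse $R$. For $\gamma<\alpha$ let $P_\gamma$ be multiplication by $1_{[1,\gamma]}$. By the minimality of $\alpha$, none of the operators
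$$RP_\gamma T=I_Z-R(I-P_\gamma)T$$
is invertible. If $\cf\alpha>\omega$, Lemma \ref{vanish} gives $R(I-P_\gamma)=0$ for some $\gamma$, which is impossible. So $\cf\alpha=\omega$.

By Lemma \ref{diag}(b), $\|(I-P_\gamma)TR(I-P_\gamma)\|\ge(\|R\|\|T\|)^{-1}$ for all $\gamma<\alpha$. Since $P_\gamma\to I$ strongly, there are $\gamma_1<\gamma_2<\cdots$ with supremum $\alpha$ such that the projections $D_j=P_{\gamma_{j+1}}-P_{\gamma_j}$ satisfy $\|D_jTRD_j\|>(2\|R\|\|T\|)^{-1}$. But $(D_j)$ is $c_0$-diagonal. This contradicts Lemma \ref{diag}(a).
\end{proof}

\begin{theorem}\label{nec}
Let $1\le p,q,r,s<\infty$, let $\Gamma$ and $\Lambda$ be nonempty sets, and suppose that $C(\xi,X_{\Gamma,p,q})\sim C(\eta,X_{\Lambda,r,s})$ for some nonzero ordinals $\xi$ and $\eta$. Then one of the following holds.
\begin{enumerate}
\item $\Gamma$ and $\Lambda$ are infinite, $|\Gamma|=|\Lambda|$ and $(r,s)=(p,q)$.
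\item $\Gamma$ and $\Lambda$ are finite, and $(r,s)$ is $(p,q)$ or $(q',p')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=X_{\Gamma,p,q}$ and $Y=X_{\Lambda,r,s}$. Both spaces are isomorphic to their squares. By Proposition \ref{noc0} and Lemma \ref{descent}, every space $Z$ without a complemented copy of $c_0$ satisfies
\begin{equation}\label{transfer}
Z\hc X\ \Longleftrightarrow\ Z\hc Y .
\end{equation}
By (F3) this includes all dual spaces $Z$.

Taking $Z=l_\infty$ and using Proposition \ref{noc0}, we see that $p=1$ if and only if $r=1$. If $\Gamma$ is infinite, take $Z=l_1(\Gamma,l_{p'})$. Theorem \ref{l1sum} gives $p=r$ and $|\Gamma|\le|\Lambda|$. By symmetry, either $\Gamma$ and $\Lambda$ are both finite, or they have the same infinite cardinality and $p=r$. It remains to determine the exponents in three cases.

\emph{Case 1: $p=r=1$.} Suppose that $q>s$. By \eqref{transfer} and Corollary \ref{lt}(b), $l_q\hc\K(l_1,l_s)$. This contradicts Lemma \ref{pone}. By symmetry, $q=s$.

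In the other two cases we use the fact that $\K(E,F)$ has no finite cotype when $E$ and $F$ are infinite dimensional. Indeed, by Dvoretzky's theorem $E^*\inj F$ contains the spaces $l_2^n\inj l_2^n$ uniformly, and their diagonals are isometric to $l_\infty^n$.

\emph{Case 2: $p=r>1$ and the sets are infinite.} Suppose that $q<s$, and let $Z=\K(c_0,l_q)$. Then $Z\hc X$. The space $\Delta(p,s)$ is $c_0$ or $l_d$ with $d>s$. So by Corollary \ref{lt}(a), $Z$ has no complemented copy of $c_0$, $l_s$ or $\Delta(p,s)$. By \eqref{transfer}, $Z\hc Y$. Lemma \ref{corner}(b) with $u=\infty$ gives
$$Z\hc l_1(\Lambda,l_{p'})\oplus\K(l_p,l_s).$$
A second application, with $u=p$, gives
$$Z\hc l_1(\Lambda,l_{p'})\oplus l_{p'}\oplus l_s .$$
The last space has finite cotype and $Z$ does not, a contradiction. By symmetry, $q=s$.

\emph{Case 3: $p,r>1$ and the sets are finite.} Here $X\sim\K(l_p,l_q)$ and $Y\sim\K(l_r,l_s)$. Suppose that $p>q$ and $r\le s$. By Corollary \ref{lt}(a), $X$ has no complemented copy of $c_0=\Delta(r,s)$. So \eqref{transfer} gives $X\hc Y$, and then Lemma \ref{corner}(b) gives $X\hc l_{r'}\oplus l_s$. This is impossible, again by cotype. By symmetry, $p>q$ if and only if $r>s$.

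By \eqref{transfer}, the same spaces $l_t$ are complemented in $X$ and in $Y$. If $p\le q$, Corollary \ref{lt}(a) gives $\{p',q\}=\{r',s\}$. If $p>q$, it gives $\{p',q,d\}=\{r',s,e\}$, where
$$\frac1d=\frac1{p'}+\frac1q-1,\qquad\frac1e=\frac1{r'}+\frac1s-1 .$$
The largest elements of these sets are $d$ and $e$, so $1/p'+1/q=1/r'+1/s$. Comparing the smallest elements gives $\min\{p',q\}=\min\{r',s\}$. Thus again $\{p',q\}=\{r',s\}$, which is (2).
\end{proof}

We now come to the main result.

\begin{theorem}\label{main}
Let $1\le p,q,r,s<\infty$ and let $\lambda$, $\mu$, $\xi$, $\eta$ be nonzero ordinals. Then
$$\K(C(\lambda,l_p),C(\xi,l_q))\sim\K(C(\mu,l_r),C(\eta,l_s))$$
if and only if both of the following conditions hold.
\begin{enumerate}
\item[(i)] Either $\lambda$ and $\mu$ are infinite, $|\lambda|=|\mu|$ and $(r,s)=(p,q)$, or $\lambda$ and $\mu$ are finite and $(r,s)$ is $(p,q)$ or $(q',p')$.
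\item[(ii)] Either $C(\xi)\sim C(\eta)$, or $C(\xi)\sim C(\kappa m)$ and $C(\eta)\sim C(\kappa n)$, where $\kappa$ is $1$ or an uncountable regular cardinal, and
$$\begin{cases}1\le m,n\le\omega&\text{if $\lambda$ is finite and }p\le q,\\ 1\le m,n<\omega&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=X_{[1,\lambda],p,q}$ and $Y=X_{[1,\mu],r,s}$. By \eqref{rep} and Theorem \ref{nec}, condition (i) is necessary. It also implies $X\sim Y$, since for $1<p,q<\infty$ taking adjoints is an isometry of $\K(l_p,l_q)$ onto $\K(l_{q'},l_{p'})$. So it remains to show that (ii) is equivalent to $C(\xi,X)\sim C(\eta,X)$. We may assume that $\xi\le\eta$.

We have $X\sim X^n$ for $1\le n<\omega$, and Theorem \ref{c0sum} says when $X\sim c_0(X)$. Hence (ii) can be restated as follows.
\begin{enumerate}
\item[(ii$'$)] Either $C(\xi)\sim C(\eta)$, or $C(\xi)\sim C(\kappa m)$, $C(\eta)\sim C(\kappa n)$ and $c_0(m,X)\sim c_0(n,X)$, where $\kappa$ is $1$ or an uncountable regular cardinal and $1\le m,n\le\omega$.
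\end{enumerate}
By \eqref{dec} and \eqref{km}, (ii$'$) implies $C(\xi,X)\sim C(\eta,X)$.

Conversely, suppose that $C(\xi,X)\sim C(\eta,X)$. If $\eta$ is uncountable, then (ii$'$) follows from Proposition \ref{noc0} and Corollary \ref{omega1}. If $\eta$ is countable, Proposition \ref{countable} gives $\eta<\max\{\xi,\omega\}^\omega$. For infinite $\xi$ this means that $C(\xi)\sim C(\eta)$. For finite $\xi$ it means that $C(\eta)\sim C(n)$ for some $n\le\omega$. Then (ii$'$) holds with $\kappa=1$ and $m=\xi$.
\end{proof}

For $(r,s)=(p,q)$, $1<p\le q<\infty$ and infinite ordinals, Theorem \ref{main} is the affirmative answer to \cite[Problem 5.4]{AG2}. For $p=r=1$ and $\lambda=\mu=1$, it solves \cite[Problem 1.1]{AG1} for all ordinals.

Our proof of Corollary \ref{omega1} depends on Lemma \ref{vanish}, and so on the absence of all copies of $c_0(\omega_1)$. We do not know the answer to the following.

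\begin{problem}
Does Corollary \ref{omega1} hold for every nonzero Banach space $X$ without a complemented copy of $c_0(\omega_1)$?
\end{problem}

\end{document}
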